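# Transport equations with freezing: a short proof of existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Sylvester proved that two coupled transport equations which freeze when their solutions meet have a continuous solution for all continuous data. They also proved uniqueness, among solutions with subsonic backward characteristics, for data with locally finitely many extrema. We give a short, self-contained proof of both theorems, on the line and on an interval. It uses a comparison principle and a two-line difference scheme, and it never analyses the free boundary. It also gives characteristics for all continuous data and uniqueness for all $C^1$ data. An example shows that their uniqueness statement does not extend to all Lipschitz data.

## 1. Introduction

### The problem

Let $I=\mathbb R$ or $I=[a_1,a_2]$, and let $\Omega=I\times[0,\infty)$. The system

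$$v_t=-v_x\mathbf 1_{\{v>w\}},\qquad w_t=w_x\mathbf 1_{\{v>w\}},\qquad v\ge w$$

arose in a model of pinned billiard balls [BHS]. Solutions with prescribed terminal values were found in [BO], and the initial value problem was solved in [BS]. We use the definitions of [BS].

If $I$ is bounded, the lines $x=a_1$ and $x=a_2$ are the *walls*. If $I=\mathbb R$, everything said about walls should be ignored. A *pair* $(v,w)$ consists of continuous functions with $v\ge w$ everywhere and $v=w$ on the walls. Initial *data* $(v_0,w_0)$ are continuous functions on $I$ subject to the same two conditions. A point is *liquid* if $v>w$ there, and *frozen* otherwise.

A *solution* is a pair on $\Omega$ with the following three properties [BS, Remark 2.2].

* **(L)** In the liquid set, $v$ is constant on segments of direction $(1,1)$, and $w$ is constant on segments of direction $(-1,1)$.
* **(F)** In the interior of the frozen set, $v$ and $w$ are constant on vertical segments.
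* **(T)** Let $s\ge0$, $(x_1,x_2)\subset I$, and $U=\{(x,t):t>s,\ x_1+(t-s)<x<x_2-(t-s)\}$. If the *free waves*
$$\tilde v(x,t)=v(x-(t-s),s),\qquad \tilde w(x,t)=w(x+(t-s),s)$$
satisfy $\tilde v>\tilde w$ in $U$, then $(v,w)=(\tilde v,\tilde w)$ in $U$.

Condition (T) is the thawing rule (2.13) of [BS]. There it is stated for any continuous $(\tilde v,\tilde w)$ that agrees with $(v,w)$ on the base of $U$, is liquid in $U$, and solves the equations in $U$. By (L), such functions are the free waves.

A *$v$-characteristic from $(x,t)$* is a path $\chi:[s_*,t]\to I$ with $\chi(t)=x$ such that:

* $v(\chi(s),s)$ is constant;
* $\chi$ is nondecreasing and $1$-Lipschitz;
* $s_*=0$ or $\chi(s_*)=a_1$;
* $\chi'=1$ in the liquid set, and $\chi'=0$ in the interior of the frozen set.

A *$w$-characteristic* is defined in the same way, with $w$, "nonincreasing", $a_2$ and $\chi'=-1$. These are the subsonic backward characteristics of [BS, Definition 2.5]. A pair *has characteristics* if both kinds exist from every point of $\Omega$.

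### The known results

**Theorem A** ([BS, Theorem 2.3]). *For all data there is a solution.*

**Theorem B** ([BS, Theorem 2.6]). *If $v_0$ and $w_0$ have finitely many local extrema in every bounded interval, then there is exactly one solution that has characteristics.*

The proof in [BS, §§6–8] is the only one I know of. It constructs freezing and thawing curves, treats ten local configurations, and continues the local solutions in time by counting extrema. An eight-step argument then identifies the result with a level-set formula. That formula gives the stability estimate needed to reach all continuous data. Uniqueness is proved by returning to the local configurations.

### What is new

We replace that analysis by inequalities that hold at every point, liquid or frozen.

**Definition.** A pair is *admissible* if it satisfies (L) and, for all $(x,t)$ and $0<r\le t$,

$$v(x,t)\ge v(x-r,t-r)\ \text{ if }x-r\in I,\qquad w(x,t)\le w(x+r,t-r)\ \text{ if }x+r\in I, \tag{M}$$

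$$v(x,t)\le\max_{[x-r,x]\cap I}v(\cdot,t-r),\qquad w(x,t)\ge\min_{[x,x+r]\cap I}w(\cdot,t-r). \tag{S}$$

Condition (M) says that, compared with free transport, the interaction can only raise $v$ and lower $w$. Condition (S) says that $v$ is controlled from the left and $w$ from the right, at speed at most one.

Call $b\in\mathbb R$ a *regular value* of $f\in C(I)$ if $f$ is strictly monotone near every interior point of $I$ at which $f=b$.

**Theorem 1.** *Let $(v_0,w_0)$ be any data.*

* *(a) There is exactly one admissible pair on $\Omega$ with these data.*
* *(b) This pair is a solution.*
* *(c) This pair has characteristics.*
* *(d) If $v_0$ and $w_0$ each have a dense set of regular values, then every solution with these data that has characteristics is admissible.*

Parts (a) and (b) give Theorem A. A continuous function with no local extremum in an open interval is strictly monotone there. So, under the hypothesis of Theorem B, all but countably many values are regular, and (a)–(d) give Theorem B.

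The admissible class is new, as are part (c) for general data and the weaker hypothesis in (d). By Sard's theorem, that hypothesis holds for all $C^1$ data. Section 6 shows that it cannot be dropped.

The proof of Theorem 1 uses only elementary real analysis and the Arzelà–Ascoli theorem, but several of its ideas are borrowed. Doubling of variables comes from [K, CL1], maximizing over the components of a system is as in [IK], and monotone schemes are as in [CL2]. Conditions (L) and (M) are analogous to those of the two membranes problem; see [CDS] for a comparison principle in that setting. Reaching continuous data through a sup-norm estimate is as in [BS, Theorem 7.3].

**Symmetry.** The map $(v,w)(x,t)\mapsto(-w,-v)(-x,t)$, with $I$ replaced by $-I$, preserves all the definitions and exchanges the roles of $v$ and $w$. We therefore often treat only $v$.

## 2. Comparison

A *triangle* is a compact set $\Delta=\{(x,t)\in\Omega:x_1+t\le x\le x_2-t\}$, possibly cut by the walls. Its *base* is $\Delta\cap\{t=0\}$. A point that moves backward in time within $\Omega$, at speed at most one, cannot leave $\Delta$. So admissibility makes sense for pairs defined only on $\Delta$.

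**Lemma 2.** *Let $(v,w)$ and $(\bar v,\bar w)$ be admissible on $\Delta$. If $v\le\bar v$ and $w\le\bar w$ on the base, then the same holds on $\Delta$.*

*Proof.* For $P=(x,t)$ and $Q=(y,s)$ in $\Delta$, put

$$D(P,Q)=\max\{v(P)-\bar v(Q),\ w(P)-\bar w(Q)\},$$

$$\Phi(P,Q)=D(P,Q)-K|P-Q|^2-\varepsilon(t+s).$$

Suppose that $D(P_0,P_0)>0$ for some $P_0$. Fix $\varepsilon>0$ so small that $\eta=\Phi(P_0,P_0)>0$. This number does not depend on $K$.

Let $(P,Q)$ maximize $\Phi$ **subject to $x\le y$**. Then $D(P,Q)\ge\eta$ and $K|P-Q|^2\le\max D$. For large $K$ we have $t,s>0$. Otherwise a sequence of maximizers with $K\to\infty$ would converge to some $(R,R)$ with $R$ on the base and $D(R,R)\ge\eta$, contrary to the hypothesis. Fix such a $K$.

We reach a contradiction by moving backward in time by a small $\delta>0$, keeping $x\le y$ and increasing $\Phi$. Put

$$\sigma=v(P)-w(P)\ge0,\qquad \bar\sigma=\bar v(Q)-\bar w(Q)\ge0.$$

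The first entry in the definition of $D$ minus the second equals $\sigma-\bar\sigma$.

*Case 1: $\sigma\ge\bar\sigma$ and $\sigma>0$.* Here $D=v(P)-\bar v(Q)$. Since $\sigma>0$ and $x\le y$, neither point is on the left wall. Move both by $(-\delta,-\delta)$. By (L), $v(P)$ is unchanged, and by (M), $\bar v(Q)$ does not increase. So $\Phi$ gains at least $2\varepsilon\delta$.

*Case 2: $\bar\sigma>\sigma$.* Here $D=w(P)-\bar w(Q)$. Since $\bar\sigma>0$ and $x\le y$, neither point is on the right wall. Move both by $(\delta,-\delta)$. By (L), $\bar w(Q)$ is unchanged, and by (M), $w(P)$ does not decrease. Again $\Phi$ gains at least $2\varepsilon\delta$.

*Case 3: $\sigma=\bar\sigma=0$.* Both entries equal $D$, so it is enough to keep one of them from decreasing. We move only the later point.

* If $t\ge s$ and $x<y$, move $P$ to $(x+\delta,t-\delta)$. By (M), $w(P)$ does not decrease.
* If $t\ge s$ and $x=y$, use (S) to move $P$ to a point $(z,t-\delta)$, with $z\in[x-\delta,x]\cap I$, so that $v(P)$ does not decrease.
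* If $t<s$ and $x<y$, move $Q$ to $(y-\delta,s-\delta)$. By (M), $\bar v(Q)$ does not increase.
* If $t<s$ and $x=y$, use (S) to move $Q$ to a point $(z,s-\delta)$, with $z\in[y,y+\delta]\cap I$, so that $\bar w(Q)$ does not increase.

Each of $|t-s|$ and $y-x$ either decreases, or starts at $0$ and ends at most $\delta$. So $\Phi$ gains at least $\varepsilon\delta-2K\delta^2$, which is positive for small $\delta$. ∎

Adding the same constant to both components preserves admissibility. Hence any two admissible pairs satisfy

$$\max_{\Delta}\ \max\{|v-\bar v|,|w-\bar w|\}\ \le\ \max_{\text{base}}\ \max\{|v-\bar v|,|w-\bar w|\}. \tag{1}$$

Triangles exhaust $\Omega$, so this proves the uniqueness in Theorem 1(a).

## 3. Existence of an admissible pair

### Lipschitz data

Suppose first that $v_0$ and $w_0$ are $\lambda$-Lipschitz. If $I=\mathbb R$, take the grid $G=h\mathbb Z$. Otherwise take $G=\{a_1,a_1+h,\dots,a_2\}$, with $h=(a_2-a_1)/N$. Write $m=(v+w)/2$. Starting from the data, define $v$ and $w$ on $G\times\{0,h,2h,\dots\}$ by

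$$\begin{aligned}
v(x,t+h)&=\max\{v(x-h,t),\ m(x,t)\},\\
w(x,t+h)&=\min\{w(x+h,t),\ m(x,t)\}.
\end{aligned}\tag{2}$$

At the walls, use the ghost values $v(a_1-h,t)=m(a_1,t)$ and $w(a_2+h,t)=m(a_2,t)$. Clearly $v\ge w$ at all grid points.

We claim that, for all $x\in G$,

$$|v(x,t)-v(x-h,t)|\le\lambda h,\qquad |w(x,t)-w(x+h,t)|\le\lambda h. \tag{3}$$

The two instances that involve ghost values say that $v-w\le2\lambda h$ on the walls. So (3) holds at $t=0$. Assume that it holds at time $t$. Then the values of $m(\cdot,t)$ at neighbouring grid points also differ by at most $\lambda h$. Since $\max$ and $\min$ are $1$-Lipschitz in the sup norm, (3) holds at time $t+h$ for neighbouring grid points. On the left wall,

$$(v-w)(a_1,t+h)=\max\{0,\ m(a_1,t)-w(a_1+h,t)\}\le\tfrac12(v-w)(a_1,t)+\lambda h\le2\lambda h.$$

The right wall is symmetric. This proves (3).

Since $m\le v$, the scheme gives

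$$v(x-h,t)\le v(x,t+h)\le\max\{v(x-h,t),\ v(x,t)\}. \tag{4}$$

The ghost value is at most $v(a_1,t)$, so it may be omitted from this maximum. Iterating (4) and its mirror image yields (M) and (S) on the grid.

By (3) and (4), one time step changes $v$ by at most $\lambda h$, and likewise $w$. So the bilinear interpolants $(v_h,w_h)$ are $\lambda$-Lipschitz in each variable. By Arzelà–Ascoli, they converge locally uniformly along a sequence $h\to0$. The limit is a pair with the given data. It satisfies (M) and (S): round $x$ and $t$ up and $r$ down to the grid, and pass to the limit.

It remains to check (L). On a fixed neighbourhood of a liquid point of the limit, $v_h-w_h>2\lambda h$ for all small $h$ in the sequence. At grid points there, (3) gives

$$v_h(x-h,t)\ge v_h(x,t)-\lambda h>\tfrac12(v_h+w_h)(x,t).$$

So (2) reads $v_h(x,t+h)=v_h(x-h,t)$. The limit $v$ is therefore locally constant in direction $(1,1)$ in the liquid set. By symmetry, (L) holds, and the limit is admissible.

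### Continuous data

Interpolate $v_0$ and $w_0$ linearly on a common finite set of nodes. Include the endpoints if $I$ is bounded, and extend by constants if $I=\mathbb R$. This produces Lipschitz data that converge locally uniformly to $(v_0,w_0)$.

By (1), the corresponding admissible pairs converge uniformly on every triangle. The limit is a pair with data $(v_0,w_0)$, and it satisfies (M) and (S). It also satisfies (L), because a compact segment that is liquid for the limit is liquid for all but finitely many approximants. This proves Theorem 1(a). ∎

## 4. Admissible pairs are solutions

Let $(v,w)$ be admissible on $\Omega$.

*Proof of (F).* Suppose that $v=w=u$ on an open rectangle. For $(x,t)$ in the rectangle and small $r$, the two halves of (M) give

$$u(x-r,t-r)\le u(x,t)\le u(x+r,t-r).$$

So $u$ is nondecreasing in $x$ on the rectangle. For small $r$, the two halves of (S) now read $u(x,t)\le u(x,t-r)$ and $u(x,t)\ge u(x,t-r)$. Thus $u$ does not depend on $t$. By continuity, this extends to points on the walls and at $t=0$.

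*Proof of (T).* Time shifts preserve admissibility, so we may take $s=0$. Let $\Delta$ be a triangle whose base is a compact subinterval of $(x_1,x_2)$. It does not meet the walls, and $\tilde v\ge\tilde w$ on it. The free waves satisfy (M) with equality, and hence also (L) and (S). So they are admissible on $\Delta$, and by (1) they equal $(v,w)$ there. These triangles cover $U$. ∎

This proves Theorem 1(b), and with it **Theorem A**.

## 5. Characteristics and uniqueness

### Proof of Theorem 1(c)

Fix $(x,t)$ with $t>0$; the case $t=0$ is trivial. Put $b=v(x,t)$ and $h=t/n$. We build a polygonal path backward from $(x,t)$, with $v=b$ at its vertices.

At a vertex $(z,s)$, stop if $s=0$ or $z-h\notin I$. Otherwise (M), (S) and the intermediate value theorem show that the compact set

$$\{y\in[z-h,z]:\ v(y,s-h)=b\}$$

is nonempty. Let $y$ be its smallest element if $(z,s)$ is liquid, and its largest element otherwise. The next vertex is $(y,s-h)$.

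This gives a nondecreasing $1$-Lipschitz path $\chi_n:[s_n,t]\to I$, which we extend by a constant to $[0,t]$. Along a subsequence, $s_n\to s_*$ and $\chi_n\to\chi$ uniformly. The limit is nondecreasing and $1$-Lipschitz, and $v(\chi(s),s)=b$ on $[s_*,t]$. By the stopping rule, $s_*=0$ or $\chi(s_*)=a_1$.

Near a liquid point, (L) shows that for large $n$ every step has $y=z-h$. So $\chi'=1$ in the liquid set. Near an interior point of the frozen set, (F) shows that for large $n$ every step has $y=z$. So $\chi'=0$ there. Thus $\chi$ is a $v$-characteristic on $[s_*,t]$. Symmetry gives $w$-characteristics. ∎

### Proof of Theorem 1(d)

Let $(v,w)$ be a solution that has characteristics. We prove (M) and then (S). By symmetry, it suffices to treat $v$ in each step.

*Step 1: (M).* Suppose that $v$ is smaller at the top of some segment of direction $(1,1)$ than at its bottom. Choose a regular value $b$ of $v_0$ strictly between these two values. Let $P=(x,t)$ be the last point of the segment at which $v=b$.

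Then $t>0$, the point $P$ is not on a wall, and $v<b$ at $P_\delta=(x+\delta,t+\delta)$ for all small $\delta>0$. By (L), $P$ is not liquid, so $w(P)=b$.

Let $\xi$ be a $w$-characteristic from $P$, and let $\chi_\delta$ be a $v$-characteristic from $P_\delta$. They cannot meet, because $v\ge w=b$ along $\xi$ while $v<b$ along $\chi_\delta$. Since $\chi_\delta$ has speed at most one, it is defined at time $t$, and $\chi_\delta(t)\ge x=\xi(t)$. The monotonicity of the two paths now gives

$$x\le\xi(s)<\chi_\delta(s)\le x+\delta \tag{5}$$

for all $s\le t$ at which both are defined. For small $\delta$ this keeps both paths off the walls, so (5) holds on all of $[0,t]$.

Let $\delta\to0$. Then (5) forces $\xi\equiv x$ and $\chi_\delta\to x$ on $[0,t]$. Since $v(\chi_\delta(s),s)=v(P_\delta)\to b$, we obtain

$$v(x,s)=w(x,s)=b\qquad\text{for }0\le s\le t. \tag{6}$$

In particular $v_0(x)=b$, while $v_0<b$ at the points $\chi_\delta(0)\in(x,x+\delta]$. As $b$ is regular, $v_0$ is strictly decreasing on some interval $(x_1,x_2)$ containing $x$. In the open triangle over that interval, the free waves satisfy

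$$\tilde v(z,s)=v_0(z-s)>v_0(z+s)\ge w_0(z+s)=\tilde w(z,s).$$

By (T), the point $(x,s)$ is liquid for small $s>0$. This contradicts (6). So (M) holds for $v$, and by symmetry for $w$.

*Step 2: (S).* Follow a $v$-characteristic from $(x,t)$. If it is defined at time $t-r$, its position at that time is in $[x-r,x]\cap I$, and (S) follows. This always happens when $I=\mathbb R$.

Otherwise it ends at $(a_1,s_*)$ with $s_*>t-r$. Then $a_1\in[x-r,x]$ and $v(x,t)=g(s_*)$, where $g(s)=v(a_1,s)=w(a_1,s)$. It therefore suffices to show that $g$ is nonincreasing.

If it is not, there are $t_1<t_2$ with $g(t_1)<g(t_2)$. Replacing $t_2$ by the first time after $t_1$ at which $g$ reaches this value, we may assume that $g<g(t_2)$ on $[t_1,t_2)$. For small $\delta>0$, (M) gives

$$v(a_1+\delta,t_2-\delta)\ge w(a_1+\delta,t_2-\delta)\ge g(t_2).$$

So a $v$-characteristic from $(a_1+\delta,t_2-\delta)$ cannot meet the left wall during $[t_1,t_2)$. At time $t_1$ it is therefore at a point of $[a_1,a_1+\delta]$ where $v\ge g(t_2)$. Letting $\delta\to0$ gives $g(t_1)\ge g(t_2)$, a contradiction. ∎

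This completes the proof of Theorem 1, and with it **Theorem B**.

## 6. The hypothesis in Theorem 1(d) cannot be dropped

Let $I=\mathbb R$, and let $C$ be a compact nowhere dense set of positive Lebesgue measure. Put

$$v_0(x)=w_0(x)=f(x)=-\operatorname{Leb}\big(C\cap(-\infty,x]\big).$$

These data are Lipschitz. The stationary pair $v(x,t)=w(x,t)=f(x)$ satisfies (L) and (F), and vertical lines are characteristics. The premise of (T) would require $f$ to be strictly decreasing on an interval. But every interval contains a subinterval on which $f$ is constant, so (T) holds vacuously.

The stationary pair is thus a solution that has characteristics. It violates (M), because $f$ is nonincreasing and not constant. The admissible pair of Theorem 1 is therefore a second solution with the same data that also has characteristics.
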